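\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ks}{\mathcal K^{\mathrm{sh}}}
\newcommand{\Kl}{\mathcal K^{\mathrm{lo}}}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mT}{\overline{\mathsf T}}
\newcommand{\bF}{\overline F}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfn}{\mathsf n}
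\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wa}[1]{\lfloor #1\rceil}
\newcommand{\wx}{\lfloor x\rceil}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent$\#$\textit{#1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Exact tails and optimal rates for run and tumble equations]{Exact tails and optimal convergence rates in biased run and tumble equations with unbounded velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear run and tumble equation in $\Rd$ when new velocities are drawn from a density proportional to $e^{-|v|^\gamma/\gamma}$. Bouin, Evans and Ziviani bounded the density of the steady state between two different stretched exponentials, and stated its precise behaviour as a hypothesis supported by simulations. We prove an asymptotic equivalent, in every dimension and for all their tumbling rates, which confirms this behaviour. We then find the optimal constant in the stretched exponential rates of convergence in $\sfL^1$. Finally, we prove their weighted $\sfL^2$ estimates with no assumption on the steady state, and we show that the exponents are optimal.
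\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the \textit{run and tumble} model of bacterial chemotaxis, which goes back to Stroock \cite{S74}, Alt \cite{A80} and Othmer, Dunbar and Alt \cite{ODA88}. The density $f(t,x,v)$ of bacteria with position $x\in\Rd$ and velocity $v\in\Rd$ solves
\begin{equation}\label{eq:main}
\partial_tf=\cL f:=-v\cdot\nabla_xf+\M(v)\int_{\Rd}\lambda(x,v')f(t,x,v')\dd v'-\lambda(x,v)f .
\end{equation}
A bacterium runs along a straight line, tumbles at rate $\lambda$, and then draws a new velocity from the probability density $\M$. We work in the setting of Bouin, Evans and Ziviani \cite{BEZ25}:
\[
\lambda(x,v)=\Lambda\Big(\frac{x\cdot v}{\wx}\Big),\qquad \wx=\sqrt{1+|x|^2},\qquad \M(v)=c_{0,\gamma}^{-1}\,e^{-|v|^\gamma/\gamma},\qquad\gamma>0 .
\]
We write $S_\cL$ for the semigroup of \eqref{eq:main}, and $\M(u)$ for the value of $\M$ at speed $|v|=u$.

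The function $\Lambda$ is non-decreasing, so outward runs end sooner than inward runs and the population drifts towards the origin. With unbounded velocities, this confinement competes with rare and very long runs. It was shown in \cite{BEZ25} that the outcome is a steady state $G$ with stretched exponential tails, which attracts solutions at a stretched exponential rate. The precise tail was left open there, and the $\sfL^2$ theory of that paper is conditional on it. We determine the tail and the optimal rates. The proofs rest on three ideas.

\textbf{Separating short runs from long runs.} Far from the origin, short runs act as a transport towards the centre with a constant speed $c_*$. Long runs act as a source, and almost all of them start at a bounded distance from the origin. Balancing the two effects gives an explicit profile. A comparison principle for the integral equation satisfied by the density of tumbles turns this balance into a pointwise equivalent.

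\textbf{Including time in the Lyapunov function.} We follow the quantity $\wx+ct$ from one tumble to the next. It tends to decrease if $c<c_*$ and to increase if $c>c_*$. This gives matching upper and lower bounds on return times, and a renewal decomposition transfers them to the semigroup without changing the constant in the exponent.

\textbf{Modifying the weight of the entropy.} In the norm of $\sfL^2(G^{-1})$ we subtract from $G$ half of the bacteria whose last tumble took place in the unit ball. The new norm is equivalent to the old one. Its dissipation controls the whole solution, with a loss of weight that can be read off the tail of $G$. No derivative of $G$ has to be estimated.

\subsection{Summary of previous contributions}

For bounded velocities, convergence to equilibrium is exponential. This was proved in dimension one by Calvez, Raoul and Schmeiser \cite{CRS15} with the hypocoercivity method of \cite{DMS15}, in any dimension by Mischler and Weng \cite{MW17}, and for more general rates and signals by Evans and Yolda\c s \cite{EY23}. For Maxwellian velocities, Evans and Yolda\c s \cite{EY24} obtained the rate $t^{-1}$ in total variation.

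The closest work, and the strongest that we know of on \eqref{eq:main}, is \cite{BEZ25}. Set
\begin{equation}\label{eq:exponents}
\alpha=\frac{\gamma}{1+\gamma},\qquad \ell=1-\alpha=\frac1{1+\gamma},\qquad \nu=\frac{(1+\chi)^\alpha}{\alpha},
\end{equation}
where $1+\chi=\Lambda(+\infty)$. Theorem 1.2 of \cite{BEZ25} gives a steady state whose density $\rho_G=\int G\dd v$ satisfies $e^{-\underline\nu\wx^\alpha}\lesssim\rho_G\lesssim e^{-\overline\nu\wx^\alpha}$ for some $\underline\nu>\overline\nu>0$. It also gives upper bounds on the rate of convergence in $\sfL^1$, through a subgeometric Harris theorem \cite{CM21}. Theorem 1.4 of \cite{BEZ25} gives rates in $\sfL^2(G^{-1})$ when $\Lambda=1+\chi\sgn$, under two assumptions (Hypothesis 1.3 there):
\begin{equation}\label{eq:BEZ}
\rho_G\asymp\wx^{\ell'-\alpha(d-\frac12)}e^{-\nu|x|^\alpha}\ \text{ for some }\ell'\in(0,2\ell),\qquad\quad |V_G^{-2}|\,|\nabla_xV_G|^2\,\wx^{2\ell}\lesssim1,
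\end{equation}
where $V_G=\int v\otimes v\,G\dd v$. One-dimensional simulations in \cite{BEZ25} suggest that $\ell'=\ell$. We borrow from that paper the representation formula for $G$, and the way of closing the $\sfL^2$ estimate by propagation of moments. Our proofs do not rely on its theorems.

Several of our tools come from probability. The shape of the tail is an instance of the principle of a single big jump. See Veraverbeke \cite{V77} for the maximum of a random walk, \cite{AKKKT02} for a local version, and Borovkov and Korshunov \cite{BK96} for asymptotically homogeneous chains on the line. Those results do not give the density of $G$, for which we argue directly. The construction of renewal times is the splitting of Athreya and Ney \cite{AN78} and Nummelin \cite{N78}. The Banach algebra treatment of the renewal equation is classical, see \cite{Sg02} and its references. Time-dependent Lyapunov functions are used for subgeometric upper bounds by Douc, Fort and Guillin \cite{DFG09}. Reciprocals of Lyapunov functions are used for lower bounds by Bre\v sar and Mijatovi\'c \cite{BM24}. Our entropy computation is a variant of the general relative entropy inequality of Michel, Mischler and Perthame \cite{MMP05}.

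\subsection{Assumptions and main results}

For a weight $m$ we put $\norm f_{\sfL^p(m)}^p=\iint|f|^pm\dd x\dd v$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, $A\asymp B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. The ball of radius $R$ centred at the origin is $B_R$. The following assumption is that of \cite[Theorem 1.2]{BEZ25}, and it is in force throughout.

\begin{hypothesis}\label{hyp}
We have $\Lambda=1+\chi\psi$ with $\chi\in(0,1)$. The function $\psi$ is odd and non-decreasing, it tends to $1$ at $+\infty$, and $p\mapsto p\,\psi(p)$ is Lipschitz.
\end{hypothesis}

Far from the origin, a run has mean duration $\tau_*$ and mean inward displacement $\mu$, where
\begin{equation}\label{eq:cstar}
\tau_*=\int_{\Rd}\frac{\M(v)}{\Lambda(v_1)}\dd v,\qquad \mu=-\int_{\Rd}\frac{v_1\M(v)}{\Lambda(v_1)}\dd v=\int_{\Rd}\frac{\chi\,v_1\psi(v_1)\M(v)}{1-\chi^2\psi(v_1)^2}\dd v>0,\qquad c_*:=\frac{\mu}{\tau_*}.
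\end{equation}
If $\psi=\sgn$, then $c_*=\chi\int|v_1|\M\dd v$. The tail of $G$ is expressed through
\begin{equation}\label{eq:J}
\cJ(r)=\int_0^\infty u^{d-1}\M(u)\,e^{-\Lambda(u)r/u}\dd u,\qquad h(x)=\wx^{1-d}\cJ(\wx).
\end{equation}

\begin{thm}\label{thm:tail}
Equation \eqref{eq:main} has a unique steady state $G\in\sfL^1$ of mass one. It is positive and invariant under rotations. Let $\Theta=\iint\lambda G\dd x\dd v\in[1-\chi,1+\chi]$ be its mean tumbling rate.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho_G\asymp h$ on $\Rd$ and, as $|x|\to\infty$,
\[
\rho_G(x)\sim\frac{\Theta}{c_*}\,|x|^{1-d}\cJ(|x|),\qquad\quad \log\rho_G(x)\sim-\nu|x|^\alpha .
\]
\item If $1-\psi(u)=o(u^{-\gamma})$ as $u\to\infty$, for instance if $\psi=\sgn$, then
\[
\rho_G(x)\sim\frac{\Theta\,(1+\chi)^{\ell(d-\gamma/2)}}{c_*\,c_{0,\gamma}}\sqrt{\frac{2\pi}{1+\gamma}}\;|x|^{\ell-\alpha(d-\frac12)}e^{-\nu|x|^\alpha}.
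\]
\item For every $j\ge0$, the moment $P_G^{(j)}=\int|v|^jG\dd v$ satisfies, as $|x|\to\infty$,
\[
P^{(j)}_G(x)\sim\Theta\left(\frac1\mu\int_{\Rd}\frac{|v|^j\M(v)}{\Lambda(v_1)}\dd v+\big((1+\chi)|x|\big)^{(j-1)\ell}\right)h(x).
\]
\end{enumerate}
\end{thm}

Part (ii) proves the first assumption in \eqref{eq:BEZ}, with $\ell'=\ell$, in every dimension. Part (iii) gives $\rho_GP_G^{(4)}/(P_G^{(2)})^2\sim((1+\chi)|x|)^\ell/c_*$. For $d=\gamma=1$, $\psi=\sgn$, $\chi=0.8$ and $|x|=6000$, the right-hand side is $129.9$, while the numerical fit $2.35\,|x|^{0.46}$ reported in \cite{BEZ25} gives $128.5$.

To state the rates, we call a pair $(\Phi,m)$ \textit{admissible} in the following two cases.
\begin{enumerate}[label=(W\arabic*)]
\item $\Phi(r)=(1+r)^k$ and $m=\wx^k+\wa v^k$, with $k>0$.
\item $\Phi(r)=e^{\eta r^a}$ and $m=e^{\eta\wx^a}+e^{b|v|^\gamma}$. Here either $a\in(0,\alpha)$ and $\eta,b>0$, or $a=\alpha$, $\eta\in(0,\nu)$ and $b>\alpha^{-1}(\eta/\nu)^{1+\gamma}$.
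\end{enumerate}
We then also say that $\Phi$ is admissible. We set $\Pi_Gf=(\iint f)\,G$.

\begin{thm}\label{thm:L1}
\begin{enumerate}[label=(\roman*)]
\item Let $(\Phi,m)$ be admissible and $0<c<c_*<c'$. Then
\[
\frac1{\Phi(c't)}\lesssim\norm{S_\cL(t)-\Pi_G}_{\sfL^1(m)\to\sfL^1}\lesssim\frac1{\Phi(ct)},\qquad\forall t\ge0 .
\]
Thus this norm is $\asymp\wa t^{-k}$ in case \textup{(W1)}, and it equals $\exp(-(\eta c_*^a+o(1))t^a)$ in case \textup{(W2)}.
\item For every bounded, compactly supported probability density $f_0$,
\[
\norm{S_\cL(t)f_0-G}_{\sfL^1}=\exp\big(-(\nu c_*^\alpha+o(1))\,t^\alpha\big)\qquad\text{as }t\to\infty .
\]
\end{enumerate}
\end{thm}

Since $(S_\cL(t)-\Pi_G)(f_0-G)=S_\cL(t)f_0-G$, part (i) gives estimates of the form used in \cite{BEZ25}. The polynomial rate is stated there for $k>1$, with the larger weight $\wx^k+\wa v^{2k}$. The stretched exponential rate is stated there as $\exp(-a^{-a}t^a)$. Our lower bound shows that the constant $a^{-a}$ cannot be correct when $\eta c_*^a<a^{-a}$; the optimal constant is $\eta c_*^a$.

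\begin{thm}\label{thm:L2}
Let $(\Phi,m)$ be admissible, and let $\mathcal N(t)=\norm{S_\cL(t)-\Pi_G}^2_{\sfL^2(mG^{-1})\to\sfL^2(G^{-1})}$.
\begin{enumerate}[label=(\roman*)]
\item In case \textup{(W2)} there are $\eps,C>0$ such that $\exp(-Ct^{\frac a{a+\ell}})\lesssim\mathcal N(t)\lesssim\exp(-\eps t^{\frac a{a+\ell}})$ for all $t\geq0$.
\item In case \textup{(W1)} we have $\mathcal N(t)\asymp\wa t^{-k/\ell}$.
\end{enumerate}
\end{thm}

The upper bounds are the conclusions of \cite[Theorem 1.4]{BEZ25} with $\ell'=\ell$, now under Hypothesis \ref{hyp} alone. (If $a=\alpha$ and the pair is not admissible, one first decreases $\eta$.) They cannot be obtained by checking \eqref{eq:BEZ}: for $d\ge2$ the second assumption in \eqref{eq:BEZ} is false, see Remark \ref{rem:VG}. We do not identify the $o(1)$ terms in Theorem \ref{thm:L1}, nor the best constant $\eps$ in Theorem \ref{thm:L2}.

\subsection{Organisation of the paper}
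Section \ref{sec:lyap} contains the estimates on a single run and the Lyapunov functions. In Section \ref{sec:renewal} we construct $G$ and prove Theorem \ref{thm:L1}. Theorem \ref{thm:tail} is proved in Section \ref{sec:tail}, and Theorem \ref{thm:L2} in Section \ref{sec:L2}. Appendix \ref{app:gelfand} recalls a theorem of Gelfand, and Appendix \ref{app:laplace} gives the behaviour of $\cJ$.

\section{Weak Lyapunov functions along the runs}\label{sec:lyap}

We use the probabilistic reading of \eqref{eq:main}. Put
\[
I(z,v,s)=\int_0^s\lambda(z+\tau v,v)\dd\tau .
\]
A bacterium in the state $(z,v)$ runs during the time $\sigma$ defined by $I(z,v,\sigma)=Z$, where $Z$ is a standard exponential variable. It then draws a new velocity from $\M$ and starts afresh. Let $(X(t),V(t))$ be its state, let $T_1<T_2<\dots$ be the tumbling times, and put $T_0=0$ and $X_n=X(T_n)$. If the initial state has density $f_0$, the state at time $t$ has density $S_\cL(t)f_0$. Indeed, sorting paths by their number of tumbles gives the Duhamel series of \eqref{eq:main}.

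We write $\PP_{f_0}$ for the law of this process, and $\PP_{x,v}$ when the initial state is $(x,v)$. We write $\PP_z$ when the process starts with a tumble at $z$, so that $X(0)=z$ and $V(0)$ has density $\M$. We shall often use Young's inequality in the form
\begin{equation}\label{eq:young}
\frac{(us)^\alpha}{\alpha}\le\frac{u^\gamma}{\gamma}+s,\qquad\forall u,s\ge0 .
\end{equation}

\begin{lem}\label{lem:run}
For $p\ne0$ and $p'\in\R$ we have
\begin{equation}\label{eq:Lip}
|\Lambda(p)-\Lambda(p')|\lesssim\min\{1,|p-p'|/|p|\}.
\end{equation}
Moreover, there is $C_1$ such that, if $u=|v|>0$, $x=z+sv$ and $I=I(z,v,s)$, then
\begin{gather}
uI\ge(1-\chi)|x-z|,\qquad uI\ge\Lambda(u/2)\,(\wx-\wa z),\label{eq:Ilow}\\
\big|\,uI-\Lambda(u)|x|\,\big|\le C_1\wa z.\label{eq:Isharp}
\end{gather}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:run}]
The identity $p(\psi(p)-\psi(p'))=p\psi(p)-p'\psi(p')+(p'-p)\psi(p')$ gives \eqref{eq:Lip}. The first inequality in \eqref{eq:Ilow} follows from $\lambda\ge1-\chi$.

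Write $\lambda(z+\tau v,v)=\Lambda(uq_\tau)$, where $uq_\tau=\frac{\mathrm d}{\mathrm d\tau}\wa{z+\tau v}$. Then $|q_\tau|\le1$ and $u\int_0^sq_\tau\dd\tau=\wx-\wa z$. We have $\Lambda(uq)\ge q\Lambda(u/2)$ for all $q\in[-1,1]$. This is clear for $q\le0$, it follows from $\Lambda(uq)\ge1$ for $0<q\le\frac12$, and from monotonicity for $q\ge\frac12$. Integrating gives the second inequality in \eqref{eq:Ilow}.

Finally, \eqref{eq:Lip} gives $0\le\Lambda(u)-\Lambda(uq)\le C(1-q)$. Since $us=|x-z|\le\wx+\wa z$, we get
\[
0\le\Lambda(u)|x-z|-uI\le C\,(|x-z|-\wx+\wa z)\le2C\wa z .
\]
As $\big||x-z|-|x|\big|\le|z|$, this proves \eqref{eq:Isharp}.
\end{proof}

For a run that starts from $(z,v)$, \eqref{eq:Ilow} and $T_1\le Z/(1-\chi)$ show that, when $0<c\le c_*$,
\begin{equation}\label{eq:incr}
\Delta:=\wa{X_1}-\wa z+cT_1\le W(v)Z,\qquad W(v):=\frac{|v|}{\Lambda(|v|/2)}+\frac{c_*}{1-\chi}.
\end{equation}
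Note that $W(v)\sim|v|/(1+\chi)$ as $|v|\to\infty$.

An admissible $\Phi$ is increasing, $\Phi(0)=1$, and $\log\Phi$ is concave. Hence, for $r>0$ and $s\ge0$,
\begin{equation}\label{eq:Phi}
\Phi(r+s)\le\Phi(r)\Phi(s),\qquad\Phi(r+s)-\Phi(r)\le\Phi'(r)\,s\,\Phi(s).
\end{equation}
Moreover $\Phi'/\Phi\to0$ at infinity, and $\Phi^p$ is admissible if $p>1$ is close enough to $1$.

\begin{lem}\label{lem:moments}
If $(\Phi,m)$ is admissible, then
\[
\int_{\Rd}\EE\big[W(v)Z\,\Phi(W(v)Z)\big]\M(v)\dd v<\infty,\qquad\quad\EE\,\Phi\big(\wx+W(v)Z\big)\lesssim m(x,v).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:moments}]
There is $\eta'<\nu$ such that $s\Phi(s)\lesssim e^{\eta's^\alpha}$. Take $\vartheta\in(\eta'/\nu,1)$. For large $|v|$, \eqref{eq:young} gives $\eta'(WZ)^\alpha\le\vartheta(|v|^\gamma/\gamma+Z)$. For bounded $v$ the left-hand side is $O(Z^\alpha)$. The first claim follows.

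The second claim is immediate in case (W1). In case (W2), take $\vartheta\in(0,1)$, define $r_0$ by $\eta ar_0^{a-1}W=\vartheta$, and let $r=\max\{\wx,r_0\}$. By concavity, $\eta(\wx+WZ)^a\le\eta r^a+\vartheta Z$. So the expectation is at most $(1-\vartheta)^{-1}(e^{\eta\wx^a}+e^{\eta r_0^a})$. Now $\eta r_0^a=\eta(\eta aW/\vartheta)^{a/(1-a)}$. As $|v|\to\infty$, this is $o(|v|^\gamma)$ if $a<\alpha$, and it is equivalent to $\vartheta^{-\gamma}\alpha^{-1}(\eta/\nu)^{1+\gamma}|v|^\gamma$ if $a=\alpha$. It remains to take $\vartheta$ close to $1$.
\end{proof}

\begin{prop}\label{prop:lyap}
Suppose either that $0<c<c_*$ and $\Phi$ is admissible, or that $c>c_*$ and $\Phi(r)=1/r$. Then there is $R\ge1$ such that
\[
\EE_z\,\Phi\big(y+\wa{X_1}+cT_1\big)\le\Phi\big(y+\wa z\big),\qquad\forall\,|z|\ge R,\ y\ge0 .
\]
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:lyap}]
Suppose that the inequality fails along sequences $|z_n|\to\infty$ and $y_n\ge0$. The dynamics commutes with orthogonal maps, so we may take $z_n=|z_n|e_1$. We build all the runs from the same pair $(v,Z)$, where $v$ has density $\M$. Let $\Delta_n$ be the increment $\Delta$ of \eqref{eq:incr} for the run from $z_n$, and put
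\[
r_n=y_n+\wa{z_n},\qquad Y_n=\frac{\Phi(r_n+\Delta_n)-\Phi(r_n)}{|\Phi'(r_n)|}.
\]
By assumption $\EE Y_n>0$.

If $v_1\ne0$, then \eqref{eq:Lip} shows that $\lambda(z_n+\tau v,v)\to\Lambda(v_1)$ locally uniformly in $\tau$. Hence $\Delta_n\to\Delta_\infty=(v_1+c)Z/\Lambda(v_1)$ almost surely, and $\EE\Delta_\infty=\tau_*(c-c_*)$. Also $\Phi'(r+s)/\Phi'(r)\to1$ as $r\to\infty$, locally uniformly in $s\in\R$. So $Y_n\to\Delta_\infty$ in the first case and $Y_n\to-\Delta_\infty$ in the second. In both cases the limit has negative mean.

In the first case $Y_n\le WZ\,\Phi(WZ)$, by \eqref{eq:incr} and \eqref{eq:Phi}. In the second case $r_n+\Delta_n\ge1$, so that
\[
Y_n=-\frac{r_n\Delta_n}{r_n+\Delta_n}\le|\Delta_n|(1+|\Delta_n|),\qquad|\Delta_n|\le\frac{(|v|+c)Z}{1-\chi}.
\]
Both bounds are integrable, the first one by Lemma \ref{lem:moments}. Fatou's lemma gives $\limsup\EE Y_n<0$, a contradiction.
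\end{proof}

\begin{cor}\label{cor:slow}
Let $c'>c_*$. There are $R\ge1$ and $p_0>0$ such that, for $t$ large and $|z|\ge c't$,
\[
\PP_z\big(\text{no tumble takes place in $B_R$ during }[0,t]\big)\ge p_0 .
\]
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{cor:slow}]
Take $c\in(c_*,c')$ and $R$ from Proposition \ref{prop:lyap}. The sequence $1/(\wa{X_n}+cT_n)$, stopped at the first $n$ with $X_n\in B_R$, is a positive supermartingale. If a tumble takes place in $B_R$ during $[0,t]$, its final value is at least $1/(\wa R+ct)$. This event therefore has probability at most $(\wa R+ct)/(c't)$, which tends to $c/c'<1$.
\end{proof}

\section{Existence and optimal rates via a renewal decomposition}\label{sec:renewal}

\subsection{Marked runs}

Under $\PP_z$, the pair $(T_1,X_1)$ has the density
\begin{equation}\label{eq:k}
\sfk(s,z,x)=s^{-d}\M(v)\,\lambda(x,v)\,e^{-I(z,v,s)},\qquad v=\frac{x-z}{s}.
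\end{equation}
It is bounded below by a positive constant on each compact subset of $(0,\infty)\times\Rd\times\Rd$. Fix $\eps_0\in(0,1)$ such that $\sfk\ge\eps_0/|B_1|$ on $[1,2]\times B_1\times B_1$.

Consider a run that starts with a tumble at $z\in B_1$, lasts $s\in[1,2]$ and ends at $x\in B_1$. We \textit{mark} it with probability $\eps_0/(|B_1|\,\sfk(s,z,x))$, using an independent coin. No other run is marked. In particular, the initial run is never marked under $\PP_{f_0}$ or $\PP_{x,v}$.

With this rule, each tumble in $B_1$ starts a marked run with probability $\eps_0$. Given the past and given that it is marked, its duration and its end point are independent and uniform on $[1,2]$ and $B_1$. So after a marked run the process restarts with the law $\PP_*=|B_1|^{-1}\int_{B_1}\PP_z\dd z$, independently of the times at which the marked runs have ended so far. These times form a delayed renewal process. Let $\sfT=T_\sfn$ be the first of them.

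\begin{lem}\label{lem:return}
Let $(\Phi,m)$ be admissible and $0<c<c_*$. Then $\sfn<\infty$ almost surely, and the variable $\Xi=\max_{0\le n\le\sfn}\Phi(\wa{X_n}+cT_n)$ satisfies $\EE_*\Xi<\infty$ and $\EE_{x,v}\Xi\lesssim m(x,v)$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:return}]
Take $p>1$ such that $\widetilde\Phi=\Phi^{p^2}$ is admissible, and let $R$ be given by Proposition \ref{prop:lyap} for $\widetilde\Phi$ and $c$. We first work under $\PP_z$. Put $L_n=\#\{0\le i<n:X_i\in B_R\}$ and $L=L_\sfn$.

After a tumble in $B_R$, the next run ends in $B_1$ and the following one is marked with probability at least some $p_R>0$. Hence $\PP_z(L\ge j+2)\le(1-p_R)\PP_z(L\ge j)$ for $j\ge1$. So we can fix $\eps>0$ such that $\sup_z\EE_ze^{\eps L/(p-1)}<\infty$.

By \eqref{eq:incr}, \eqref{eq:Phi} and Lemma \ref{lem:moments}, there is $y_0$ such that
\[
\EE_z\widetilde\Phi(r+\Delta)\le\widetilde\Phi(r)+C\widetilde\Phi'(r)\le e^\eps\,\widetilde\Phi(r),\qquad\forall z\in\Rd,\ r\ge y_0+\wa z .
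\]
Together with Proposition \ref{prop:lyap}, this shows that for each $y\ge0$
\[
Y_n=e^{-\eps L_n}\,\widetilde\Phi\big(y_0+y+\wa{X_n}+cT_n\big)
\]
is a positive supermartingale. It is almost surely bounded, whereas $L<\infty$ and $T_n\to\infty$. Hence $\sfn<\infty$. The maximal inequality $\PP_z(\sup_nY_n>s)\le Y_0/s$ gives $\EE_z\sup_nY_n^{1/p}\lesssim Y_0^{1/p}$. By H\"older's inequality,
\[
\EE_z\max_{n\le\sfn}\Phi\big(y+\wa{X_n}+cT_n\big)\le\EE_z\Big[e^{\eps L/p^2}\sup_nY_n^{1/p^2}\Big]\lesssim Y_0^{1/p^2}\lesssim\Phi(y+\wa z),
\]
uniformly in $y$ and $z$. With $y=0$ this gives $\EE_*\Xi<\infty$. Under $\PP_{x,v}$ we apply it after the first run, with $z=X_1$ and $y=cT_1$, and we conclude by \eqref{eq:incr} and Lemma \ref{lem:moments}.
\end{proof}

Let $\bF(t)=\PP_*(\sfT>t)$ and $\mT=\EE_*\sfT$. By Lemma \ref{lem:return}, $\bF$ decays faster than any power of $t$. Applying the lemma to $\Phi^p$ gives $\Phi(ct)\bF(t)\lesssim\bF(t)^{1-1/p}$ for some $p>1$. Therefore
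\begin{equation}\label{eq:Fint}
\int_0^\infty\Phi(ct)\bF(t)\dd t<\infty\qquad\text{for $\Phi$ admissible and }0<c<c_* .
\end{equation}
Let $Q_t$ be the density of $(X(t),V(t))$ on the event $\{\sfT>t\}$ under $\PP_*$. It has mass $\bF(t)$. We define the probability density
\begin{equation}\label{eq:defG}
G=\frac1{\mT}\int_0^\infty Q_s\dd s .
\end{equation}

Let now $f_0$ be a probability density, $f=S_\cL(t)f_0$ and $\theta_f=\int\lambda f\dd v$. Under $\PP_{f_0}$, tumbles occur with intensity $\theta_f(s,x)\dd s\dd x$. So marked runs end with intensity
\begin{equation}\label{eq:u}
\sfu(t)=\eps_0\int_{(t-2)_+}^{(t-1)_+}\int_{B_1}\theta_f(s,x)\dd x\dd s\le2 .
\end{equation}
Let $Q^{f_0}_t$ be the analogue of $Q_t$ under $\PP_{f_0}$. Decomposing according to the last renewal before $t$, we find
\begin{equation}\label{eq:renewal}
S_\cL(t)f_0=Q_t^{f_0}+\int_0^t\sfu(t-s)\,Q_s\dd s .
\end{equation}

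\subsection{Upper bounds}

\begin{lem}\label{lem:e}
Let $(\Phi,m)$ be admissible and $0<c<c_*$. Then $\sfe=\sfu-1/\mT$ satisfies
\[
|\sfe(t)|\lesssim\Phi(ct)^{-1}\norm{f_0}_{\sfL^1(m)},\qquad\forall t\ge0 .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:e}]
The time $\sfT$ is the sum of the starting time of the first marked run and of an independent uniform variable on $[1,2]$. So it has densities $\varphi$ under $\PP_{f_0}$ and $\varphi_*$ under $\PP_*$, and $\varphi(t)\le\PP_{f_0}(\sfT\ge t-1)$. Put $\varpi(t)=\Phi(ct)$. By Lemma \ref{lem:return} and Markov's inequality,
\begin{equation}\label{eq:phi}
\norm{\varpi\varphi}_{\sfL^1(\R_+)}+\norm{\varpi\varphi}_{\sfL^\infty(\R_+)}\lesssim\EE_{f_0}\Phi(c\sfT)\lesssim\norm{f_0}_{\sfL^1(m)} .
\end{equation}
By Lemma \ref{lem:return} and \eqref{eq:Fint}, the function $g=\bF-\varphi_*$ is integrable against $\varpi$. Its Laplace transform satisfies
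\[
1+\hat g(\zeta)=\big(1-\hat\varphi_*(\zeta)\big)\frac{1+\zeta}{\zeta}\quad(\zeta\neq0),\qquad\quad1+\hat g(0)=\mT .
\]
This does not vanish for $\operatorname{Re}\zeta\ge0$, because $|\hat\varphi_*(\zeta)|<1$ there when $\zeta\ne0$. Let $g_1$ be given by Theorem \ref{thm:gelfand}, and put $\phi=\varphi+\varphi\star g_1$. Since $\varpi$ is submultiplicative, $\phi$ also satisfies \eqref{eq:phi}.

The renewal equation $\sfu=\varphi+\varphi_*\star\sfu$ gives $\hat\sfu=\hat\varphi/(1-\hat\varphi_*)=(1+1/\zeta)\hat\phi$. Thus $\sfu(t)=\phi(t)+\int_0^t\phi$. As $\int_0^\infty\phi=1/\mT$, we obtain $\sfe(t)=\phi(t)-\int_t^\infty\phi$ almost everywhere. The bound follows, and it holds for all $t$ since $\sfu$ is continuous.
\end{proof}

\begin{prop}\label{prop:upper}
The function $G$ is the unique steady state of mass one in $\sfL^1$, and it is invariant under orthogonal maps. The upper bound in Theorem \ref{thm:L1}(i) holds. Moreover, if $(\Phi,m)$ is admissible, then $\iint\Phi(\wx)G<\infty$ and
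\begin{equation}\label{eq:propag}
\sup_{t\ge0}\iint\Phi(\wx)\,|S_\cL(t)g|\dd x\dd v\lesssim\norm g_{\sfL^1(m)} .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:upper}]
Let $f_0$ be a probability density. Subtracting \eqref{eq:defG} from \eqref{eq:renewal} gives
\[
\norm{S_\cL(t)f_0-G}_{\sfL^1}\le\PP_{f_0}(\sfT>t)+\int_0^t|\sfe(t-s)|\,\bF(s)\dd s+\frac1{\mT}\int_t^\infty\bF(s)\dd s .
\]
Each term is $\lesssim\Phi(ct)^{-1}\norm{f_0}_{\sfL^1(m)}$, by Lemmas \ref{lem:return} and \ref{lem:e}, \eqref{eq:Fint} and $\Phi(ct)\le\Phi(c(t-s))\Phi(cs)$. Splitting a function into its positive and negative parts gives the upper bound in Theorem \ref{thm:L1}(i).

Since $S_\cL(t)$ is a contraction of $\sfL^1$, a density argument shows that $S_\cL(t)g\to\Pi_Gg$ for all $g\in\sfL^1$. So $G$ is stationary and unique. Its symmetry follows from uniqueness.

The function $\wa\cdot$ is convex, so $\Phi(\wa{X(t)})\le\Xi$ for $t<\sfT$. Hence $\iint\Phi(\wx)Q_t^{f_0}\lesssim\norm{f_0}_{\sfL^1(m)}$. By H\"older's inequality and Lemma \ref{lem:return} for $\Phi^p$, we also have $\iint\Phi(\wx)Q_s\lesssim\bF(s)^{1-1/p}$, which is integrable in $s$. The last two claims now follow from \eqref{eq:defG}, \eqref{eq:u} and \eqref{eq:renewal}.
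\end{proof}

\subsection{Lower bounds}

\begin{proof}[\bf Proof of Theorem \ref{thm:L1}]
\step{Step 1: The lower bound in (i).} The operator norm is non-increasing in $t$, so we may assume that $t$ is large. Choose $c''>c_*$ and $\delta>0$ with $(1+\delta)c''<c'$. Let $f_0$ be the uniform density on $\{|x-c'te_1|\le1,\ |v|\le1\}$. Then $\norm{f_0}_{\sfL^1(m)}\lesssim\Phi(c't)$.

With probability at least $1-e^{-(1-\chi)}$ we have $T_1\le1$, and then $|X_1|\ge c't-2\ge c''(1+\delta)t$. We apply Corollary \ref{cor:slow} with $c''$. With probability at least some $p_1>0$, independent of $t$, no tumble takes place in $B_R$ before time $(1+\delta)t$.

Let $\mathsf p_s(x,v)$ be the $\PP_{x,v}$-probability that no tumble takes place in $B_R$ before time $s$. By the Markov property, $\iint\mathsf p_{\delta t}\,S_\cL(t)f_0\ge p_1$. On the other hand $\mathsf p_s\le\PP_{x,v}(\sfT\ge s)\to0$, so that $\iint\mathsf p_{\delta t}\,G\to0$. Hence $\norm{S_\cL(t)f_0-G}_{\sfL^1}\ge p_1/2$ for large $t$, which proves (i).

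\step{Step 2: Preparation for (ii).} From now on $f_0$ is as in (ii). We put
\[
D(t)=\norm{S_\cL(t)f_0-G}_{\sfL^1},\qquad\beta=\nu c_*^\alpha,\qquad N(t)=\frac1{\mT}\int_t^\infty\bF(s)\dd s .
\]
In Lemmas \ref{lem:return} and \ref{lem:e} and in Proposition \ref{prop:upper}, take $a=\alpha$, $\eta$ close to $\nu$ and $c$ close to $c_*$. We get
\begin{equation}\label{eq:logup}
D(t)+|\sfe(t)|+\bF(t)\lesssim e^{-\beta't^\alpha}\qquad\text{for every }\beta'<\beta .
\end{equation}
This contains the upper bound in (ii).

Let $c'>c_*$, $r=c't+1$ and $u=((1+\chi)r)^\ell$. Under $\PP_*$ we have $|X_1|\ge|V(0)|Z/(1+\chi)-1$. So $|X_1|\ge c't$ on the event $\{u\le|V(0)|\le u+1,\ Z\ge(1+\chi)r/u\}$, whose probability is $\exp(-(\nu+o(1))r^\alpha)$. By Corollary \ref{cor:slow}, $\bF(t)$ is at least $p_0$ times this probability. Letting $c'$ decrease to $c_*$ and using \eqref{eq:logup}, we find
\begin{equation}\label{eq:logF}
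\log\bF(t)\sim\log N(t)\sim-\beta t^\alpha .
\end{equation}

Next, consider the event $\{2<T_1<3,\ T_2>5\}$ under $\PP_*$. On it the first two runs last more than $2$, so neither is marked. By \eqref{eq:k}, the density of $(X(5),V(5))$ on this event is bounded below on compact sets, so it dominates a positive multiple of $f_0$. Hence
\begin{equation}\label{eq:dom}
\PP_{f_0}(\sfT>s)\lesssim\bF(s+5)\le\bF(s).
\end{equation}

Finally, \eqref{eq:u} gives $|\sfu(y)-\eps_0\int_{B_1}\theta_G|\le2D(y-2)$ for $y\ge2$, where $\theta_G=\int\lambda G\dd v$. Letting $y\to\infty$ shows that $\eps_0\int_{B_1}\theta_G=1/\mT$. Since $D$ is non-increasing,
\begin{equation}\label{eq:eD}
|\sfe(y)|\le2D(t),\qquad\forall y\ge t+2 .
\end{equation}

\step{Step 3: The lower bound in (ii).} Taking the mass in \eqref{eq:renewal}, we obtain for all $s\ge0$
\begin{equation}\label{eq:mass}
N(s)=\PP_{f_0}(\sfT>s)+\int_0^s\sfe(y)\,\bF(s-y)\dd y .
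\end{equation}
We use this identity at a time $s$ where $\bF$ is much smaller than $N$. Fix $\delta\in(0,1)$. For large $t$, put $\xi=2\beta t^{-\ell}$, and let $s$ be a point of $[t/2,(1+\delta)t]$ where $y\mapsto e^{\xi y}N(y)$ is maximal.

By \eqref{eq:logF}, $t^{-\alpha}\log(e^{\xi ty}N(ty))$ converges to $\beta(2y-y^\alpha)$, uniformly for $y\in[\frac12,1+\delta]$. This limit is strictly increasing, so $s/t\to1+\delta$. For $0\le y\le t/4$, the monotonicity of $\bF$ and the choice of $s$ give
\begin{equation}\label{eq:hazard}
\bF(s-y)\le\mT\,\xi\,N(s-y-1/\xi)\lesssim\xi\,e^{\xi y}N(s).
\end{equation}

Put $\delta_0=4^{-1/\ell}$, so that $\xi y\le\beta y^\alpha/2$ for $y\le\delta_0t$. We split the right-hand side of \eqref{eq:mass} into three parts.
\begin{itemize}
\item By \eqref{eq:logup}, \eqref{eq:dom} and \eqref{eq:hazard}, the first term and the integral over $[0,\delta_0t]$ are $O(\xi N(s))=o(N(s))$.
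\item For $\delta_0t\le y\le t+2$, the ratio $y/s$ stays in a compact subset of $(0,1)$. Hence $y^\alpha+(s-y)^\alpha\ge(1+\eps_1)s^\alpha$ for some $\eps_1>0$. By \eqref{eq:logup} and \eqref{eq:logF}, this part of the integral is $o(N(s))$.
\item By \eqref{eq:eD}, the integral over $[t+2,s]$ is at most $2\mT D(t)$.
\end{itemize}
Thus $D(t)\gtrsim N(s)$ for large $t$, and $\liminf t^{-\alpha}\log D(t)\ge-\beta(1+\delta)^\alpha$. We conclude by letting $\delta\to0$.
\end{proof}

\section{Representation formula and exact asymptotics for the density}\label{sec:tail}

Let $S_0(t)g(x,v)=g(x-tv,v)e^{-I(x-tv,v,t)}$ be the damped transport semigroup. Duhamel's formula reads $G=S_0(t)G+\int_0^tS_0(s)(\M\theta_G)\dd s$. Letting $t\to\infty$ gives the representation formula of \cite{BEZ25}:
\begin{equation}\label{eq:rep}
G=\cR\theta_G,\qquad\cR\vartheta(x,v):=\M(v)\int_0^\infty e^{-I(x-sv,v,s)}\,\vartheta(x-sv)\dd s .
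\end{equation}
We integrate it against $\lambda(x,v)$ or $|v|^j$, and change variables to $z=x-sv$. This gives
\begin{equation}\label{eq:K}
\theta_G=\cK\theta_G,\qquad\cK\vartheta(x):=\int_{\Rd}\lambda\,\cR\vartheta\dd v=\int_{\Rd}K(z,x)\vartheta(z)\dd z,\qquad P_G^{(j)}(x)=\int_{\Rd}K_j(z,x)\theta_G(z)\dd z .
\end{equation}
Here $K(z,x)=\int_0^\infty\sfk(s,z,x)\dd s$, so that $\int K(z,x)\dd x=1$. With $\omega=(x-z)/|x-z|$, we have
\begin{equation}\label{eq:polar}
K_j(z,x)=|x-z|^{1-d}\int_0^\infty u^{d-2+j}\,\M(u)\,e^{-I(z,u\omega,|x-z|/u)}\dd u .
\end{equation}
The kernel $K$ is given by the same formula with $u^j$ replaced by $\lambda(x,u\omega)$. In particular $K\le2K_0$. From now on, $\theta_G$ and $G$ are the representatives defined at every point by \eqref{eq:K} and \eqref{eq:rep}. The function $\theta_G$ is radial, and $\int\theta_G=\Theta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
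\item The function $\theta_G$ is bounded, and it is bounded below by a positive constant on each compact set.
\item Let $\Omega=\{|x|>R\}$ with $R>0$. If $w\in\sfL^1(\Omega)$ satisfies $w\le\cK(w_+\one_\Omega)$ on $\Omega$, then $w\le0$ on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:basic}]
We have $K(z,x)\le\phi(x-z)$, where $\phi(y)=2\int_0^\infty e^{-(1-\chi)s}s^{-d}\M(y/s)\dd s$. By Minkowski's inequality, $\phi\in\sfL^p$ for $p=(d+1)/d$. By Young's convolution inequality, the $(d+1)$-fold convolution of $\phi$ is bounded. Hence $\theta_G=\cK^{d+1}\theta_G$ is bounded. The lower bound holds because $K$ is bounded below on compact sets.

In (ii) we have $w_+\le\cK(w_+\one_\Omega)$ on $\Omega$. Integrating over $\Omega$ gives $\int_\Omega w_+(z)\int_{\Omega^c}K(z,x)\dd x\dd z\le0$. Since $K>0$, we get $w_+=0$ almost everywhere. The assumed inequality then gives $w\le0$ everywhere on $\Omega$.
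\end{proof}

\subsection{Short runs and long runs}

In this section we write
\[
r=|x|,\qquad u_r=((1+\chi)r)^\ell,\qquad\kappa=\kappa(r)=\frac{1+\chi}{u_r}=(1+\chi)^\alpha r^{-\ell},\qquad h_1=\wx^{-\ell}h .
\]
All limits are taken as $r\to\infty$. Lemma \ref{lem:laplace} and $1/r=o(\kappa)$ show that, for $g\in\{h,h_1\}$,
\begin{equation}\label{eq:grad}
\nabla\log g(x)=-\kappa(r)\Big(\frac xr+o(1)\Big),\qquad\quad\log g(x)\sim-\nu r^\alpha .
\end{equation}
Given $\delta\in(0,\frac12)$, we split $\cK=\Ks+\Kl$. The operator $\Ks$ integrates over the short runs $|x-z|\le\delta r$, and $\Kl$ over the long runs $|x-z|>\delta r$.

\begin{lem}[Short runs]\label{lem:short}
If $\delta$ is small enough, then for $g\in\{h,h_1\}$
\[
g-\Ks g=(\mu+o(1))\,\kappa\,g .
\]
Moreover, if $\vartheta$ is radial and $\vartheta\sim Ah$ with $A>0$, then for every $j\ge0$
\[
\int_{|x-z|\le\delta r}K_j(z,x)\vartheta(z)\dd z\sim A\,h(x)\int_{\Rd}\frac{|v|^j\M(v)}{\Lambda(v_1)}\dd v .
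\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:short}]
We may take $x=re_1$. With $I=I(x-sv,v,s)$, we have
\[
\Ks g(x)=\iint_{s|v|\le\delta r}\M(v)\,\lambda(x,v)\,e^{-I}g(x-sv)\dd s\dd v .
\]

\step{Step 1: Freezing the rate.} Fix $\varsigma\in(\ell,1)$. If $0\le\tau\le s$ and $s|v|\le r/2$, the point $y=x-\tau v$ satisfies $|y/\wa y-e_1|\lesssim(1+s|v|)/r$. By \eqref{eq:Lip},
\[
|\lambda(y,v)-\Lambda(v_1)|\lesssim r^{-\varsigma}\,\Gamma(s,v),\qquad\Gamma(s,v):=\Big(\frac{|v|(1+s|v|)}{|v_1|}\Big)^\varsigma .
\]
Consequently
\[
\big|\lambda(x,v)e^{-I}-\Lambda(v_1)e^{-\Lambda(v_1)s}\big|\lesssim r^{-\varsigma}(1+s)e^{-(1-\chi)s}\,\Gamma(s,v).
\]
The right-hand side is integrable against $\M(v)\dd s\dd v$, because $\varsigma<1$. The probability density $\M(v)\Lambda(v_1)e^{-\Lambda(v_1)s}$ gives mass $O(1/r)$ to the set $\{s|v|>\delta r\}$. Therefore
\begin{equation}\label{eq:K1}
\Ks1=1+O(r^{-\varsigma})=1+o(\kappa).
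\end{equation}

\step{Step 2: Expansion of $g$.} For $s|v|\le\delta r$, \eqref{eq:grad} gives
\[
\Big|\log\frac{g(x-sv)}{g(x)}\Big|\le Cr^{-\ell}s|v|\le C\delta^\ell(s|v|)^\alpha,
\]
with $C$ independent of $\delta$. We fix $\delta$ so small that, by \eqref{eq:young}, this is at most $\frac{1-\chi}2(|v|^\gamma/\gamma+s)$. Then
\[
\frac1\kappa\Big|\frac{g(x-sv)}{g(x)}-1\Big|\lesssim s|v|\exp\Big(\frac{1-\chi}2\Big(\frac{|v|^\gamma}\gamma+s\Big)\Big),
\]
which is integrable against $\M(v)e^{-(1-\chi)s}\dd s\dd v$. For fixed $(s,v)$, $\kappa^{-1}(g(x-sv)/g(x)-1)$ tends to $sv_1$, by \eqref{eq:grad}. Dominated convergence gives
\[
\frac1\kappa\Big(\frac{\Ks g}g-\Ks1\Big)\longrightarrow\iint\M(v)\Lambda(v_1)e^{-\Lambda(v_1)s}\,sv_1\dd s\dd v=-\mu .
\]
With \eqref{eq:K1}, this is the first claim. For the second one, the integral divided by $h(x)$ equals
\[
\iint_{s|v|\le\delta r}|v|^j\M(v)\,e^{-I}\,\frac{\vartheta(x-sv)}{h(x)}\dd s\dd v,
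\]
and the same domination applies.
\end{proof}

We keep this value of $\delta$ until the end of the section.

\begin{lem}[Long runs]\label{lem:long}
Let $\vartheta$ be radial, with $0\le\vartheta\lesssim h$, and let $j\ge0$. Then
\[
\Kl\vartheta=\Big(\int_{\Rd}\vartheta+o(1)\Big)\kappa\,h,\qquad\int_{|x-z|>\delta r}K_j(z,x)\vartheta(z)\dd z=\Big(\int_{\Rd}\vartheta+o(1)\Big)u_r^{j-1}h(x).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:long}]
We take $x=re_1$ and use the notation $\cJ[\varphi]$ of Appendix \ref{app:laplace}.

\step{Step 1: Runs that start near the origin.} Let $\wa z\le\delta_1r$, where $\delta_1\le\frac12$ and $C_1\delta_1\le\frac12$. Then $|x-z|\ge r/2>\delta r$. Since $\Lambda(u)\ge1$ for $u>0$, \eqref{eq:Isharp} and \eqref{eq:polar} give
\[
\cJ[u^{j-1}]\big(r+C_1\wa z\big)\le|x-z|^{d-1}K_j(z,x)\le\cJ[u^{j-1}]\big(r-C_1\wa z\big).
\]
By Lemma \ref{lem:laplace}, $K_j(z,x)\sim u_r^{j-1}h(x)$ for each fixed $z$. For fixed $z$ and large $r$ we also have $\omega\cdot x/\wx\ge\frac12$, so that $\Lambda(u/2)\le\lambda(x,u\omega)\le1+\chi$. The same argument then gives $K(z,x)\sim(1+\chi)u_r^{-1}h(x)=\kappa h(x)$.

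Uniformly for $\wa z\le\delta_1r$, the upper bound and the estimate of $\cJ'/\cJ$ in Lemma \ref{lem:laplace} give
\begin{equation}\label{eq:domK}
\frac{K_j(z,x)}{u_r^{j-1}h(x)}\lesssim e^{Cr^{-\ell}\wa z}\le e^{C\delta_1^\ell\wa z^\alpha}\le e^{\frac\nu2\wa z^\alpha},
\end{equation}
provided $\delta_1$ is small enough. The right-hand side is integrable against $h(z)\dd z$. By dominated convergence, the region $\wa z\le\delta_1r$ produces the main terms in the statement.

\step{Step 2: Rough bounds on the kernel.} Let $\eta<\nu$ and $\eta_0=(1-\chi)^\alpha/(2\alpha)$. We claim that
\begin{equation}\label{eq:rough}
K_j(z,x)\lesssim\min\Big\{e^{-\eta(\wx-\wa z)_+^\alpha},\ e^{-\eta_0|x-z|^\alpha}\Big\}\qquad\text{if }|x-z|\ge1 .
\end{equation}
Let $U=u^\gamma/\gamma+I$ be the exponent in \eqref{eq:polar}, and let $y=(\wx-\wa z)_+\le|x-z|$. By \eqref{eq:young}, $U\ge(uI)^\alpha/\alpha$. With \eqref{eq:Ilow} this gives $U\ge2\eta_0|x-z|^\alpha$.

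Take $\eta'\in(\eta,\nu)$, and $u_0$ such that $\Lambda(u_0/2)^\alpha/\alpha\ge\eta'$. For $u\ge u_0$ we get $U\ge\eta'y^\alpha$. For $u\le u_0$ we get $U\ge(1-\chi)y/u_0\ge\eta'y^\alpha-C$. Finally $U\ge u^\gamma/\gamma+(1-\chi)/u$, so that $\int u^{d-2+j}e^{-\eps U}\dd u\le C_\eps$ for each $\eps>0$. Writing $e^{-U}=e^{-(1-\eps)U}e^{-\eps U}$ proves \eqref{eq:rough}.

\step{Step 3: The other long runs.} Let $\wa z>\delta_1r$ and $|x-z|>\delta r$. We have $h(z)\lesssim e^{-\eta\wa z^\alpha}$. Choose $\delta_2\in(0,1)$ such that $\nu(1-\delta_2)^\alpha+\eta_0\delta^\alpha>\nu$.

By the second bound in \eqref{eq:rough}, the region $\wa z\ge(1-\delta_2)\wx$ contributes at most
\[
\exp\big(-(\eta(1-\delta_2)^\alpha+\eta_0\delta^\alpha+o(1))\,r^\alpha\big).
\]
In the region $\delta_1r<\wa z<(1-\delta_2)\wx$, strict concavity gives $\wa z^\alpha+(\wx-\wa z)^\alpha\ge(1+\eps_1)r^\alpha$, with $\eps_1>0$ independent of $\eta$. By the first bound in \eqref{eq:rough}, this region contributes $O(r^de^{-\eta(1+\eps_1)r^\alpha})$. If $\eta$ is close to $\nu$, both contributions are $O(e^{-\nu'r^\alpha})$ for some $\nu'>\nu$. By \eqref{eq:grad} they are negligible.
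\end{proof}

\subsection{Upper and lower barriers}

\begin{prop}\label{prop:theta}
We have $\theta_G\asymp h$ on $\Rd$, and $\theta_G\sim(\Theta/\mu)\,h$ at infinity.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:theta}]
\step{Step 1: We prove that $\theta_G\lesssim h$.} Choose $R_0$ such that $\int_{|z|>R_0}h<\mu/4$. By Lemmas \ref{lem:short} and \ref{lem:long}, there is $R\ge R_0$ such that, on $\Omega=\{|x|>R\}$,
\[
\cK(h\one_\Omega)\le\Ks h+\Kl\big(h\one_{|z|>R_0}\big)\le h-\frac\mu2\,\kappa h .
\]
We also have $\cK(\theta_G\one_{\Omega^c})\le C\kappa h$ on $\Omega$, for some $C$. For large $r$ this follows from Lemma \ref{lem:long}, since the runs from $\Omega^c$ are then long. For bounded $r$ it follows from $\cK(\theta_G\one_{\Omega^c})\le\theta_G\lesssim1$. Let $w=\theta_G-(2C/\mu)h$. On $\Omega$ we get
\[
w-\cK(w\one_\Omega)=\cK(\theta_G\one_{\Omega^c})-\frac{2C}\mu\big(h-\cK(h\one_\Omega)\big)\le0 .
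\]
By Lemma \ref{lem:basic}, $w\le0$ on $\Omega$. Since $\theta_G$ is bounded, $\theta_G\lesssim h$ on $\Rd$.

\step{Step 2: The constant.} Lemma \ref{lem:long} now applies to $\theta_G$, and gives
\[
\theta_G-\Ks\theta_G=\Kl\theta_G=(\Theta+o(1))\,\kappa h .
\]
Fix $\eps>0$ and consider, for $B\ge0$,
\[
w_\pm=\pm\Big(\theta_G-\frac\Theta\mu h\Big)-\eps h-Bh_1 .
\]
By Lemma \ref{lem:short}, there is $R$, independent of $B$, such that $w_\pm\le\Ks w_\pm$ on $\Omega=\{|x|>R\}$. Choose $B$ so large that $w_\pm\le0$ outside $\Omega$. Then $w_\pm\le\cK((w_\pm)_+\one_\Omega)$ on $\Omega$, and Lemma \ref{lem:basic} gives $w_\pm\le0$. This means that
\[
\Big|\frac{\theta_G}h-\frac\Theta\mu\Big|\le\eps+B\wx^{-\ell}.
\]
As $\eps$ is arbitrary, the equivalent follows. The bound $\theta_G\gtrsim h$ then follows from Lemma \ref{lem:basic}(i).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tail}]
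Existence, uniqueness and symmetry are in Proposition \ref{prop:upper}. Positivity follows from \eqref{eq:rep} and Lemma \ref{lem:basic}. We obtain (iii) by inserting Proposition \ref{prop:theta} in \eqref{eq:K} and applying Lemmas \ref{lem:short} and \ref{lem:long}.

For $j=0$ the bracket in (iii) tends to $\tau_*/\mu=1/c_*$. We also have $\rho_G\asymp\theta_G$ and $h(x)\sim r^{1-d}\cJ(r)$. With \eqref{eq:grad}, this gives (i). Part (ii) follows from \eqref{eq:explicit}, because $1-d+\ell(d-\gamma/2)=\ell-\alpha(d-\frac12)$.
\end{proof}

\begin{remark}\label{rem:VG}
The second assumption in \eqref{eq:BEZ} holds if and only if $d=1$. Theorem \ref{thm:tail}(iii) gives $\operatorname{tr}V_G\asymp\wx^\ell h$ and $P_G^{(1)}\asymp h$. If $d=1$, the stationary equation gives $V_G'=-\int\lambda vG\dd v=O(h)$, and the assumption follows.

Let $d\ge2$, and let $e$ be a unit vector orthogonal to $x$. Then $e\cdot V_Ge=\int(e\cdot\omega)^2K_2(z,x)\theta_G(z)\dd z$, with $|e\cdot\omega|\le|z|/|x-z|$. Short runs contribute $O(h)$. By \eqref{eq:domK} and Step 3 of the proof of Lemma \ref{lem:long}, long runs contribute $O(r^{-2}u_rh)$. So $V_G$ has an eigenvalue that is $O(h)$. The assumption would then force $|\nabla_xV_G|\lesssim\wx^{-\ell}h$. Integrating along a ray from infinity, with \eqref{eq:grad}, would give $|V_G|\lesssim h$. This contradicts the size of the trace.
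\end{remark}

\section{\texorpdfstring{$\sfL^2$}{L2} bounds via a modified entropy}\label{sec:L2}

We define
\[
\widetilde\theta=\Big(1-\frac12\one_{B_1}\Big)\theta_G,\qquad\widetilde G=\cR\widetilde\theta,\qquad\sfH[f]=\iint\frac{f^2}{\widetilde G}\dd x\dd v .
\]
Since $G/2\le\widetilde G\le G$, the entropy $\sfH[f]$ is equivalent to $\norm f^2_{\sfL^2(G^{-1})}$. By Lemma \ref{lem:long}, Proposition \ref{prop:theta} and the positivity of $K$, we have $\cK(\theta_G\one_{B_1})\gtrsim\wx^{-\ell}\theta_G$ on $\Rd$. Hence there is $\eps_2>0$ such that
\begin{equation}\label{eq:gap}
\int_{\Rd}\lambda\widetilde G\dd v=\theta_G-\frac12\cK(\theta_G\one_{B_1})\le\big(1-\eps_2\wx^{-\ell}\big)\,\theta_G .
\end{equation}

We also record that, if $T$ is $S_\cL(t)$ or $S_0(t)$, then $TG\le G$. The Cauchy--Schwarz inequality $(Tg)^2\le TG\cdot T(g^2/G)$ therefore gives
\begin{equation}\label{eq:CS}
(Tg)^2/G\le T(g^2/G).
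\end{equation}
So $S_\cL(t)$ is a contraction of $\sfL^2(G^{-1})$, and $S_0(t)$ has norm at most $e^{-(1-\chi)t/2}$ on this space.

\subsection{An estimate on the entropy production}

\begin{lem}\label{lem:entropy}
There are $\eps,C>0$ such that, if $|f_0|/G$ is bounded and $f=S_\cL(t)f_0$, then
\[
\ddt\sfH[f]\le-\eps\iint\wx^{-\ell}\frac{f^2}G\dd x\dd v+C\int_{B_1}\theta_f^2\dd x .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:entropy}]
By positivity of the semigroup, $|f|/G$ stays bounded. The functions $f$ and $\widetilde G>0$ are absolutely continuous along almost every characteristic, and $v\cdot\nabla_x\widetilde G+\lambda\widetilde G=\M\widetilde\theta$. Hence
\[
(\partial_t+v\cdot\nabla_x)\frac{f^2}{\widetilde G}=-\lambda\frac{f^2}{\widetilde G}+\M\Big(2\theta_f\frac f{\widetilde G}-\widetilde\theta\,\frac{f^2}{\widetilde G^2}\Big)\le-\lambda\frac{f^2}{\widetilde G}+\M\,\frac{\theta_f^2}{\widetilde\theta}.
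\]
All the terms are bounded in $\sfL^1(\Rd\times\Rd)$, uniformly in time. Integrating, we find
\[
\ddt\sfH[f]\le\int_{\Rd}\Big(\frac{\theta_f^2}{\widetilde\theta}-\int_{\Rd}\lambda\frac{f^2}{\widetilde G}\dd v\Big)\dd x .
\]
Outside $B_1$ we have $\widetilde\theta=\theta_G$. There the Cauchy--Schwarz inequality and \eqref{eq:gap} give
\[
\frac{\theta_f^2}{\widetilde\theta}\le\big(1-\eps_2\wx^{-\ell}\big)\int_{\Rd}\lambda\frac{f^2}{\widetilde G}\dd v .
\]
Inside $B_1$ we keep the negative term and use that $\widetilde\theta$ is bounded below.
\end{proof}

The remainder in Lemma \ref{lem:entropy} decays without any moment assumption.

\begin{lem}\label{lem:local}
There is $\eps>0$ such that, if $f_0\in\sfL^2(G^{-1})$ has mass zero and $f=S_\cL(t)f_0$, then
\[
\norm{\theta_f(t)}_{\sfL^2(\Rd)}\lesssim e^{-\eps t^\alpha}\norm{f_0}_{\sfL^2(G^{-1})},\qquad\forall t\ge0 .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:local}]
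Assume that $\norm{f_0}_{\sfL^2(G^{-1})}=1$. By \eqref{eq:rep}, $\int G\dd x\lesssim\M(v)$. Together with Theorem \ref{thm:tail}, this shows that $\iint m^2G<\infty$ for a weight $m$ of type (W2) with $a=\alpha$, $b<1/(2\gamma)$ and $\eta$ small. Hence $\norm{f_0}_{\sfL^1(m)}\lesssim1$, and Theorem \ref{thm:L1} gives
\[
\norm{\theta_f(t)}_{\sfL^1}\lesssim e^{-\eps_3t^\alpha}\qquad\text{for some }\eps_3>0 .
\]
For any $g$, the function $\theta_g=\int\lambda g\dd v$ satisfies $\theta_g^2\le2\theta_G\int g^2G^{-1}\dd v$. Since $\theta_G$ is bounded, \eqref{eq:CS} shows that $\norm{\theta_f(t)}_{\sfL^2}\lesssim1$ and $\norm{\theta_{S_0(t)f_0}}_{\sfL^2}\lesssim e^{-(1-\chi)t/2}$.

Let $\M_s=s^{-d}\M(\cdot/s)$. Duhamel's formula gives
\[
|\theta_f(t)|\le|\theta_{S_0(t)f_0}|+2\int_0^te^{-(1-\chi)s}\,\M_s*|\theta_f(t-s)|\dd s .
\]
Let $s_0=e^{-\eps_3t^\alpha/d}$. For $s\le s_0$ we use $\norm{\M_s}_{\sfL^1}=1$ and the $\sfL^2$ bound on $\theta_f$. For $s>s_0$ we use $\norm{\M_s}_{\sfL^2}\lesssim s_0^{-d/2}$, the $\sfL^1$ bound on $\theta_f$, and $(t-s)^\alpha\ge t^\alpha-s^\alpha$. We obtain
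\[
\norm{\theta_f(t)}_{\sfL^2}\lesssim e^{-(1-\chi)t/2}+s_0+s_0^{-d/2}e^{-\eps_3t^\alpha},
\]
and the lemma follows.
\end{proof}

\subsection{Weighted estimates and optimality}

\begin{proof}[\bf Proof of Theorem \ref{thm:L2}]
\step{Step 1: Upper bounds.} Let $\norm g_{\sfL^2(mG^{-1})}=1$ and $f=S_\cL(t)g-\Pi_Gg$. By density we may assume that $|g|/G$ is bounded. By \eqref{eq:CS} and Proposition \ref{prop:upper},
\[
\iint\Phi(\wx)\frac{f^2}G\le2\iint\Phi(\wx)\,S_\cL(t)\Big(\frac{g^2}G\Big)+2\Big(\iint g\Big)^2\iint\Phi(\wx)G\lesssim1 .
\]
For $\varrho\ge1$, splitting the space at $\wx=\varrho$ gives
\[
\sfH[f]\le2\varrho^\ell\iint\wx^{-\ell}\frac{f^2}G+\frac C{\Phi(\varrho)}.
\]
Lemmas \ref{lem:entropy} and \ref{lem:local} then give, for some $\eps>0$ and all $\varrho\ge1$,
\begin{equation}\label{eq:ODE}
\ddt\sfH[f]\le-\eps\varrho^{-\ell}\,\sfH[f]+C\varrho^{-\ell}\Phi(\varrho)^{-1}+Ce^{-\eps t^\alpha}.
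\end{equation}

In case (W2), fix $t\ge1$, take $\varrho=t^{1/(a+\ell)}$, and integrate \eqref{eq:ODE} over $[t/2,t]$. We get
\[
\sfH[f(t)]\lesssim e^{-\eps t\varrho^{-\ell}/2}+e^{-\eta\varrho^a}+t\,e^{-\eps(t/2)^\alpha}.
\]
Here $t\varrho^{-\ell}=\varrho^a=t^{a/(a+\ell)}$ and $a/(a+\ell)\le\alpha$, which gives the upper bound in (i).

In case (W1), put $n=1+k/\ell$ and $t_0=n/\eps$, and use \eqref{eq:ODE} at time $t$ with $\varrho^\ell=(t+t_0)/t_0$. We get $\ddt\big((t+t_0)^n\sfH[f]\big)\lesssim1$. Hence $\sfH[f]\lesssim(t+t_0)^{-k/\ell}$, which is the upper bound in (ii).

\step{Step 2: Lower bounds.} The function $\mathcal N$ is non-increasing, so we may assume that $t$ is large. Set $a=0$ in case (W1). Let $\varrho=Bt^{1/(a+\ell)}$, where $B$ is a large constant; note that $\varrho\ge Bt$. Put
\[
g=G\,\one_{\varrho\le|x|\le2\varrho}\,\one_{|v|\le1},\qquad A=\iint g,\qquad\mathcal G(r)=\int_{|x|\ge r}\rho_G\dd x .
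\]
Theorem \ref{thm:tail} and Lemma \ref{lem:laplace} give $\mathcal G(r)\asymp r^\ell\cJ(r)$ for $r\ge1$. By \eqref{eq:rep} and Proposition \ref{prop:theta}, $G\gtrsim h$ on $\{|v|\le1\}$. Hence $A\asymp\mathcal G(\varrho)$. We also have $\norm g^2_{\sfL^2(mG^{-1})}\lesssim\Phi(2\varrho)A$.

Under $\PP_{g/A}$ the mean speed stays bounded, because $\ddt\EE|V(t)|\le2\int|v|\M-(1-\chi)\EE|V(t)|$. By Markov's inequality, at least half of the mass of $S_\cL(t)g$ lies in $\{|x|\ge\varrho-C_2t\}$, with $C_2$ independent of $t$ and $B$. If $B\ge2C_2$, Lemma \ref{lem:laplace} gives $\mathcal G(\varrho-C_2t)\lesssim Ae^{Ct\varrho^{-\ell}}$, with $C$ independent of $B$. By the Cauchy--Schwarz inequality,
\[
\norm{S_\cL(t)g-AG}^2_{\sfL^2(G^{-1})}=\norm{S_\cL(t)g}^2_{\sfL^2(G^{-1})}-A^2\ge\frac{A^2}{4\,\mathcal G(\varrho-C_2t)}-A^2\ge A\big(\eps e^{-Ct\varrho^{-\ell}}-A\big)
\]
for some $\eps>0$. Now $A\le e^{-\nu\varrho^\alpha/2}$ for large $t$, while $Ct\varrho^{-\ell}\le C\varrho^\alpha/B$. So the last term $A$ is negligible once $B\geq4C/\nu$. Therefore $\mathcal N(t)\gtrsim e^{-Ct\varrho^{-\ell}}/\Phi(2\varrho)$. With our choice of $\varrho$, this is the lower bound in both (i) and (ii).
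\end{proof}

\appendix

\section{Reminder on Gelfand's theorem}\label{app:gelfand}

The following weighted version of Wiener's lemma is classical; see \cite[Chapter III]{GRS64} or \cite[Chapter 4]{GLS90}. We write $\hat g(\zeta)=\int_0^\infty e^{-\zeta t}g(t)\dd t$, and $\star$ for convolution on $\R_+$.

\begin{thm}[Gelfand]\label{thm:gelfand}
Let $\varpi\colon[0,\infty)\to[1,\infty)$ be continuous, with $\varpi(0)=1$, $\varpi(t+s)\le\varpi(t)\varpi(s)$ and $t^{-1}\log\varpi(t)\to0$ as $t\to\infty$. Let $g$ satisfy $\int_0^\infty|g|\varpi<\infty$, and assume that $1+\hat g(\zeta)\ne0$ whenever $\operatorname{Re}\zeta\ge0$. Then there is $g_1$ such that $\int_0^\infty|g_1|\varpi<\infty$ and $(1+\hat g)(1+\hat g_1)=1$ on $\{\operatorname{Re}\zeta\ge0\}$.
\end{thm}

\section{Asymptotics of the profile}\label{app:laplace}

For a measurable function $\varphi$ on $(0,\infty)$ and $r>0$, put
\[
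\cJ[\varphi](r)=\int_0^\infty\varphi(u)\,u^{d-1}\M(u)\,e^{-\Lambda(u)r/u}\dd u,
\]
so that $\cJ=\cJ[1]$. Recall that $u_r=((1+\chi)r)^\ell$ and $\kappa(r)=(1+\chi)/u_r$.

\begin{lem}\label{lem:laplace}
Assume that $0\le\varphi(u)\lesssim u^n+u^{-n}$ for some $n$, and that $\varphi(u)\sim Au^j$ as $u\to\infty$, with $A>0$ and $j\in\R$. Then, as $r\to\infty$,
\[
\log\cJ(r)\sim-\nu r^\alpha,\qquad\cJ[\varphi](r)\sim A\,u_r^j\,\cJ(r),\qquad\frac{\cJ'(r)}{\cJ(r)}\sim-\kappa(r).
\]
If moreover $1-\psi(u)=o(u^{-\gamma})$, then
\begin{equation}\label{eq:explicit}
\cJ(r)\sim c_{0,\gamma}^{-1}\sqrt{\frac{2\pi}{1+\gamma}}\;u_r^{\,d-\gamma/2}\,e^{-\nu r^\alpha}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:laplace}]
Put $u=u_ry$ and $Y=u_r^\gamma=\alpha\nu r^\alpha$. Then
\[
\cJ[\varphi](r)=\frac{u_r^d}{c_{0,\gamma}}\int_0^\infty\varphi(u_ry)\,y^{d-1}e^{-Yw_r(y)}\dd y,\qquad w_r(y)=\frac{y^\gamma}\gamma+\frac{\Lambda(u_ry)}{(1+\chi)y}.
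\]
As $r\to\infty$, $w_r$ converges to $w(y)=y^\gamma/\gamma+1/y$ locally uniformly on $(0,\infty)$, and $w_r\ge w/2$. The function $w$ has a unique minimum, at $y=1$, with $w(1)=1/\alpha$ and $w''(1)=1+\gamma$. It follows that $\cJ(r)=e^{-(1/\alpha+o(1))Y}$, which is the first claim.

It also follows that, for each $\eps>0$, the part $|y-1|>\eps$ of the integral is $O(e^{-(1/\alpha+\eps')Y})$ for some $\eps'>0$. This gives the second claim. The third is the case $\varphi(u)=\Lambda(u)/u$.

Finally, for $|y-1|\le\frac12$ we have $Y|w_r-w|\lesssim u_r^\gamma(1-\psi(u_r/2))$. Under the last assumption this tends to zero. We may then replace $w_r$ by $w$, and Laplace's method gives \eqref{eq:explicit}.
\end{proof}

\end{document}
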